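\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
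\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Surfaces with ramified liftings]{Failure of Akizuki--Nakano vanishing
for surfaces over every ramified base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Deligne, Illusie and Raynaud, a smooth projective surface in
characteristic $p$ which lifts to the Witt vectors satisfies Akizuki--Nakano
vanishing, and its global $1$-forms are closed. We show that both statements
fail over every ramified extension of the Witt vectors of an algebraically
closed field, for every $p$. Our surfaces are simply connected, and they lift
together with the ample line bundle in question. For $p\ge 5$ their crystalline
cohomology is torsion-free, although $h^{1,0}$ is arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Two basic consequences of Hodge theory are known to fail for surfaces in
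characteristic $p$. Mumford~\cite{Mum} found global $1$-forms which are not
closed, and Raynaud~\cite{Ray} found a counterexample to Kodaira vanishing.
Deligne and Illusie showed that both phenomena obstruct lifting. Let $k$ be an
algebraically closed field of characteristic $p$, let $W=W(k)$, and let $S$ be a
smooth projective surface over $k$ which lifts to $W$, or just to $W/p^2$. Then
by \cite[Cor.~2.4, 2.8]{DI}, the second of which is due to Raynaud,
\begin{itemize}
\item every global $1$-form on $S$ is closed;
\item $H^j(S,\Omega^i_S\otimes L^{-1})=0$ if $L$ is ample and $i+j<2$
(Akizuki--Nakano vanishing).
\end{itemize}
Their theorem applies in any dimension, in degrees less than $p$, and
Petrov~\cite{Pet} has shown that Hodge--de Rham degeneration can fail in
degree $p$.

Suppose now that $S$ lifts only to a finite extension $R$ of $W$, of
ramification index $e>1$. It is natural to ask what remains true, particularly
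if $e$ is small compared with $p$. In that range crystalline and \'etale
cohomology are still closely related integrally, by work of Caruso~\cite{Car},
Min~\cite{Min} and Li and Liu~\cite{LL}. Moreover Li~\cite{Li} proved a ramified
analogue of the Deligne--Illusie theorem under an additional lifting hypothesis.
In the other direction, W.~Lang~\cite{Lang} constructed surfaces with ramified
liftings whose Hodge--de Rham spectral sequence does not degenerate, and
Li~\cite[Thm.~4.14]{Li} obtained non-degeneration for a fourfold with $e=2$ and
$p$ arbitrary. Li's example, like those of \cite{ABM}, comes from a finite group
scheme. These results leave open whether the vanishing theorem holds for
surfaces in small ramification, and whether $1$-forms are closed once the
fundamental group and the torsion in cohomology are assumed to vanish.

We answer both questions in the negative, for every $R$ with $e>1$. A bar will
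always denote the special fibre.

\begin{ithm}\label{ithm:main}
Let $R$ be a complete discrete valuation ring of characteristic zero with residue
field $k$ and absolute ramification index $e\ge 2$, and let $N\ge 1$. There is a
smooth projective $R$-scheme $X$ of relative dimension two, with an ample line
bundle $L$, such that:
\begin{enumerate}
\item $H^0(\ol X,\Omega^1_{\ol X}\otimes\ol L^{-1})\neq 0$;
\item $d:H^0(\ol X,\Omega^1_{\ol X})\to H^0(\ol X,\Omega^2_{\ol X})$ has rank at
least $N$;
\item the geometric fibres of $X$ are connected, with trivial \'etale fundamental
group;
\item if $p\ge 5$, then $H^*_\crys(\ol X/W)$ is torsion-free and
$H^1_\dr(\ol X/k)=H^1(\ol X,\CO_{\ol X})=0$.
\end{enumerate}
\end{ithm}

Together with \cite{DI}, this determines the bases over which the two statements
above hold.

\begin{icor}\label{icor}
Let $R$ be a complete discrete valuation ring of characteristic zero with residue
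field $k$. The following are equivalent:
\begin{enumerate}
\item $p$ is a uniformizer of $R$;
\item Akizuki--Nakano vanishing holds on the special fibre of every smooth
projective surface over $R$;
\item all global $1$-forms are closed on the special fibre of every smooth
projective surface over $R$ with simply connected geometric fibres.
\end{enumerate}
\end{icor}

Note that the failure of vanishing occurs for $(i,j)=(1,0)$; we make no assertion
about $H^1(\ol X,\ol L^{-1})$. Nor do we know whether part (4) of the theorem
holds for our examples when $p\le 3$.

\bigskip

We now outline the construction and the organization of the paper.

In \S\ref{sec:bundles} we study the syzygies of $x_1^p,x_2^p,x_3^p$, where the
$x_i$ are linear forms on $\PP^1$ with sum zero. In characteristic $p$ there is
the syzygy $(1,1,1)$. It does not lift, but the obstruction is divisible by $p$.
If $p$ is divisible by the square of a non-unit $\varpi$, we construct a ruled
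surface $Y$ over $R$ on which the group containing this obstruction is killed by
$\varpi^2$. The outcome (Proposition~\ref{prop:lift}) is a large supply of
relations
\[
x_1^pq_1+x_2^pq_2+x_3^pq_3=0
\]
on $Y$ in which the reductions of the $q_i$ agree to second order along the
negative section $D\subset\ol Y$.

In \S\ref{sec:pencil} we view such a relation as a pencil with three marked
members. On the special fibre the pencil restricts to Frobenius on $D$, and its
differential vanishes along $D$. The use of a horizontal curve of critical points
to produce a positive subsheaf of $\Omega^1$ is familiar from Raynaud's surfaces
(see \cite{Ray}, and the account in \cite{BV}); the point here is that the
pencil lifts. Resolving it gives a logarithmic counterexample on a rational
surface (Proposition~\ref{prop:log}).

In \S\ref{sec:covers} we remove the logarithmic poles. We use Kawamata's covering
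trick~\cite{Kaw}, with the cover constructed by the method of Kresch and
Vistoli~\cite{KV}. As in Campana's work on multiple fibres~\cite{Cam}, choosing
coprime multiplicities keeps the surface simply connected. Cyclic covers then
produce non-closed forms. Finally in \S\ref{sec:main} we treat crystalline
cohomology, using \cite{BS} and \cite{LL}, and complete the proof of
Theorem~\ref{ithm:main}.

\section{Syzygies on a ruled surface}\label{sec:bundles}

\subsection{Notation}\label{sec:notation}
Until the end of \S\ref{sec:covers}, we let $R$ be any complete Noetherian local
domain of characteristic zero, with maximal ideal $\gm$ and residue field $k$,
equipped with a factorization
\begin{equation}\label{eqn:p}
p=\varpi^2\nu,\qquad \varpi\in\gm,\quad \nu\in R.
\end{equation}
Thus $R$ is a $W$-algebra. The rings we need are the ramified discrete valuation
rings and the regular local ring $W[[\varpi,\nu]]/(\varpi^2\nu-p)$.

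We set
\[
\delta=\begin{cases}0,&\text{if $p$ is odd,}\\ 1,&\text{if $p=2$,}\end{cases}
\qquad\text{and}\qquad n=p-1+\delta .
\]
The only purpose of $\delta$ is to ensure that $n$ is even. We fix a basis
$x_1,x_2$ of linear forms on $\PP^1_W$, let $x_3=-x_1-x_2$, and write $B$ for
$\PP^1_R$.

By a \emph{complex fibre} of a finite diagram of $R$-schemes of finite type, we
mean a diagram over $\CC$ obtained by base-changing to a field of characteristic
zero, descending to a finitely generated subfield, and embedding that subfield in
$\CC$. If the complex fibres of a smooth projective $R$-scheme are connected and
simply connected, then all its geometric fibres in characteristic zero have
trivial \'etale fundamental group. So does the special fibre, since the
specialization map is surjective.

\subsection{The syzygy bundle}
Consider the vector bundle
\[
\CS=\{\,(q_1,q_2,q_3)\in\CO^3 \mid x_1^pq_1+x_2^pq_2+x_3^pq_3=0\,\}
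\]
of rank two and degree $-p$ on $\PP^1_W$. If $p$ is odd, we let $\CE=\CS$. If
$p=2$, we let $\CE\subset\CS$ be the subsheaf defined by the condition that
$q_1=q_2$ along the section $x_1=0$. Near that section $q_1,q_2$ are linear
coordinates on $\CS$, so for $p=2$ the sheaf $\CE$ is free there, with
coordinates
\begin{equation}\label{eqn:coords}
q_2\quad\text{and}\quad (q_1-q_2)/s,\qquad\text{where $s=x_1/x_2$.}
\end{equation}
In both cases $\CE$ is a vector bundle of rank two and degree $-n-1$.

Since $x_1^p+x_2^p+x_3^p=0$ over $k$, the triple $\one=(1,1,1)$ is a nowhere
vanishing section of $\ol\CE$. The quotient is $\CO(-n-1)$, and
$H^1(\CO(n+1))=0$, so we may fix a decomposition
\begin{equation}\label{eqn:split}
\ol\CE=\CO\cdot\one\oplus\CO(-n-1).
\end{equation}

\begin{lemma}\label{lem:ext}
There is an exact sequence $0\to\CO(-n-1)\to\CE\to\CO\to0$ on $\PP^1_W$ which
reduces to the one given by (\ref{eqn:split}). Its class is $pc$ for some
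$c\in H^1(\PP^1_W,\CO(-n-1))$.
\end{lemma}

\begin{proof}
The inclusion of the second summand lifts because $H^1(\ol\CE(n+1))=0$. The
cokernel of the lift is a line bundle of degree zero, and we trivialize it so that
$\one$ maps to $1$. The class of the extension vanishes modulo $p$ by
(\ref{eqn:split}).
\end{proof}

From now on we regard $\CE$ as a bundle on $B$.

\subsection{The ruled surface}
Let $\CV'=\CO(n/2)^2$, and consider the Koszul sequence
\[
0\longrightarrow\CO\stackrel{\iota}{\longrightarrow}\CV'
\stackrel{\kappa}{\longrightarrow}\CO(n)\longrightarrow0
\]
of $x_1^{n/2},x_2^{n/2}$ on $B$. We let $\CV$ be its pull-back under
multiplication by $\varpi$, that is,
\[
\CV=\{\,(v,a)\in\CV'\oplus\CO(n)\mid\kappa(v)=\varpi a\,\}.
\]
This is again an extension of $\CO(n)$ by $\CO$, the subbundle being generated by
$u=(\iota(1),0)$. Define $\alpha:\CV\to\CV'$ and $\beta:\CV'\to\CV$ by
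$\alpha(v,a)=v$ and $\beta(v)=(\varpi v,\kappa(v))$, so that
\begin{equation}\label{eqn:ab}
\beta\circ\alpha=\varpi .
\end{equation}
Modulo $\gm$, the map $\beta$ is the composite of $\kappa$ with the map
$w:\CO(n)\to\ol\CV$ sending $a$ to $(0,a)$, and
$\ol\CV=\CO\cdot u\oplus\CO(n)\cdot w$.

Let $Y=\PP(\CV)$ be the bundle of rank one quotients of $\CV$. We write
$\CO(a,b)$ for the tensor product of $\CO_Y(a)$ with the pull-back of $\CO_B(b)$,
and $\CE(a,b)$ for the corresponding twist of the pull-back of $\CE$. Thus
$H^0(Y,\CE(a,b))=H^0(B,\CE(b)\otimes\Sym^a\CV)$ for $a\ge0$.

The special fibre $\ol Y$ is the $n$th Hirzebruch surface. We view $u$ and $w$ as
sections of $\CO(1,0)$ and $\CO(1,-n)$ on $\ol Y$. The zero locus of $w$ is the
negative section $D$; it satisfies $D^2=-n$, and $u$ does not vanish on it.
Recall also that $\CO(a,b)$ is very ample on $\ol Y$ if $a,b\ge1$, and that
\begin{equation}\label{eqn:h0}
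h^0(\ol Y,\CO(a,b))=\sum_{j=0}^a(jn+b+1)\qquad\text{if $a,b\ge0$.}
\end{equation}

\subsection{Lifting syzygies}
The following proposition is where we use (\ref{eqn:p}). For
$g\in H^0(\ol B,\CO(n-1))$, we regard $gu^3w^2$ as a section of $\ol\CE(5,0)$
by means of the second summand in (\ref{eqn:split}).

\begin{proposition}\label{prop:lift}
There is a $g\in H^0(\ol B,\CO(n-1))$ such that every element of the affine space
\[
\Sigma=u^5\cdot\one+gu^3w^2+w^3H^0(\ol Y,\ol\CE(2,3n))
\ \subset\ H^0(\ol Y,\ol\CE(5,0))
\]
lifts to $H^0(Y,\CE(5,0))$.
\end{proposition}

\begin{proof}
By (\ref{eqn:ab}), multiplication by $\varpi^2$ on $H^1(B,(\Sym^2\CV)(-n-1))$
factors through
\[
H^1(B,(\Sym^2\CV')(-n-1))=H^1(B,\CO(-1))^3=0 .
\]
This group is therefore killed by $p$. Now tensor the sequence of
Lemma~\ref{lem:ext} with $\Sym^2\CV$. The connecting map sends
$u^2\in H^0(B,\Sym^2\CV)$ to $p\,(c\cdot u^2)=0$, so $u^2$ is the image of some
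$\sigma\in H^0(B,\CE\otimes\Sym^2\CV)$. The difference $\ol\sigma-u^2\cdot\one$ is
a global section of
\[
(\Sym^2\ol\CV)(-n-1)=\CO(-n-1)u^2\oplus\CO(-1)uw\oplus\CO(n-1)w^2,
\]
hence has the form $gw^2$. Thus $u^3\sigma$ lifts $u^5\cdot\one+gu^3w^2$.

It remains to lift $hw^ju^{5-j}$ for $3\le j\le5$ and
$h\in H^0(\ol B,\ol\CE(jn))$. First $h$ lifts to $H^0(B,\CE(jn))$, as
$H^1(\ol\CE(jn))=0$. The kernel of $\Sym^j\kappa:\Sym^j\CV'\to\CO(jn)$ is
$\Sym^{j-1}\CV'$, a sum of line bundles of degree $(j-1)n/2\ge n$. Hence
$H^1(B,\CE\otimes\Sym^{j-1}\CV')=0$ by Lemma~\ref{lem:ext}, and $h$ lifts further
to a section $h'$ of $\CE\otimes\Sym^j\CV'$. Then $(\Sym^j\beta)(h')\,u^{5-j}$ is
the required lift.
\end{proof}

\section{A logarithmic counterexample}\label{sec:pencil}

\subsection{The pencil}
A section $q$ of $\CE(5,0)$, over $Y$ or $\ol Y$, has components $q_1,q_2,q_3$,
which are sections of $\CO(5,0)$. We let $Q_i$ denote the zero locus of $q_i$ and
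$M_i$ that of $x_i$, and we put $T_i=x_i^pq_i$. Then $T_1+T_2+T_3=0$, so the
$T_i$ span a pencil in $|\CO(5,p)|$. Note that if $q\in\Sigma$, then
\begin{equation}\label{eqn:cong}
q_1\equiv q_2\equiv q_3\equiv u^5 \pmod{w^2}.
\end{equation}
In particular the $Q_i$ are then disjoint from $D$.

\begin{lemma}\label{lem:general}
A general $q\in\Sigma$ has the following properties on $\ol Y$:
\begin{enumerate}
\item the zero scheme of $q$, as a section of $\ol\CE(5,0)$, is finite, reduced
and disjoint from the $M_j$;
\item each $Q_i$ is smooth and transverse to each $M_j$;
\item if $\lambda_1,\lambda_2,\lambda_3\in k$ are distinct, then every irreducible
component of the zero locus of $T_\lambda=\sum\lambda_iT_i$ meets $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\ol\CE(2,3n)=\CO(2,3n)\oplus\CO(2,2n-1)$ is a sum of very ample line
bundles. Therefore $\Sigma$ maps onto the space of $1$-jets of $\ol\CE(5,0)$ at
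each point outside $D$. Furthermore each projection $\ol\CE\to\CO$ is surjective,
since it sends $\one$ to $1$. As the $q_i$ do not vanish on $D$, properties (1)
and (2) follow from the usual count of conditions on $1$-jets.

For (3), note that the zero locus of $T_\lambda$ depends only on
$\lambda\in k^3/k(1,1,1)$ up to scalars, so that $\lambda$ varies in a curve. It
is thus enough to show that for fixed $\lambda$, the assertion fails only in
codimension at least two in $\Sigma$. Write $\sum\lambda_ix_i^p=\ell^p$. The
linear form $\ell$ is non-zero and not proportional to any $x_i$, and $T_\lambda$
restricts to $\ell^pu^5$ on $D$. A component $\Gamma$ of the zero locus which is
disjoint from $D$ lies in $|\CO(m,0)|$ for some $m$ with $1\le m\le5$.

If $m=5$, then the remaining components are fibres of $\ol Y\to\ol B$, and
restricting to $D$ shows that $T_\lambda$ vanishes on the fibre $\ell=0$. The map
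$\ol\CE\to\CO(p)$ defining $T_\lambda$ is surjective at the point $\ell=0$, since
no $x_i$ vanishes there and $\lambda\notin k(1,1,1)$. By the surjectivity on
$1$-jets, vanishing on this fibre imposes at least two conditions on $q$.

Suppose that $m\le4$, and fix $\Gamma$. Adding $w^3h\cdot\one$ to $q$, for
$h\in H^0(\CO(2,3n))$, adds $\ell^pw^3h$ to $T_\lambda$. The vanishing of
$T_\lambda$ on $\Gamma$ therefore imposes at least
$h^0(\CO(2,3n))-h^0(\CO(2-m,3n))$ conditions. By (\ref{eqn:h0}) we have:
\[
\begin{array}{c|cccc}
m&1&2&3&4\\ \hline
\text{conditions}&5n+1&9n+2&12n+3&12n+3\\
\dim|\CO(m,0)|&n+1&3n+2&6n+3&10n+4
\end{array}
\]
Since $n\ge2$, the difference is at least two in each case.
\end{proof}

We fix such an element of $\Sigma$ and, by Proposition~\ref{prop:lift}, a lift
$q\in H^0(Y,\CE(5,0))$. From now on $Q_i$ and $M_i$ denote the resulting divisors
on $Y$, which are smooth over $R$. Let $C\subset\PP^2_R$ be the line
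$T_1+T_2+T_3=0$, and let $\Delta\subset C$ be the union of the three sections
$T_i=0$.

\subsection{Resolution}\label{sec:res}

\begin{lemma}\label{lem:res}
There is a composite $X_1\to Y$ of blow-ups along sections, each lying over
$\bigcup_i(M_i\cup Q_i)$ and disjoint from $D$, such that:
\begin{enumerate}
\item the pencil defines a morphism $f:X_1\to C$;
\item the strict transforms of the $M_i$, the $Q_i$ and the exceptional divisors
form a relative simple normal crossings divisor $G$ containing $f^{-1}(\Delta)$
as a set.
\end{enumerate}
\end{lemma}

\begin{proof}
By properness it suffices to work near closed points $y$ of the special fibre.
Say that $y$ has \emph{type $m$} if there are local coordinates $s,t$ relative to
$R$, vanishing at $y$, in which the pencil is $(s^m:t:-s^m-t)$ up to permutation
and the divisor is $st(s^m+t)=0$. Since $R$ is strictly Henselian, the equations
$s=t=0$ define a section. Blow it up. In the chart $t=st'$ the pencil is
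$(s^{m-1}:t':-s^{m-1}-t')$, and in the chart $s=ts'$ it is
$(t^{m-1}s'^m:1:-t^{m-1}s'^m-1)$. So along the exceptional divisor the pencil is
a morphism and the divisor has simple normal crossings, except at one point of
type $m-1$ if $m>1$. Thus $m$ blow-ups resolve a point of type $m$.

Suppose first that $y$ lies on no $M_i$. If at most one $q_i$ vanishes at $y$,
there is nothing to do. Otherwise all three vanish, and $y$ has type $1$ by
Lemma~\ref{lem:general}(1).

Suppose next that $y\in M_i$, and write $\{i,j,l\}=\{1,2,3\}$. The relation
$\sum T_i=0$ shows that $q_j(y)=0$ if and only if $q_l(y)=0$. If these are
non-zero, then the pencil is defined at $y$, and only $M_i$ and possibly $Q_i$
pass through $y$; they are transverse. We may therefore assume
$q_j(y)=q_l(y)=0$. Then $s=x_i/x_j$ and $q_j$ are local coordinates by
Lemma~\ref{lem:general}(2), once $\CO(5,0)$ is trivialized near $y$.

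If $p$ is odd or $i\ne1$, then $\CE$ is a subbundle of $\CO^3$ near $y$, so
$q_i(y)\neq0$ by Lemma~\ref{lem:general}(1). Taking $t=q_j/q_i$ shows that $y$ has
type $p$.

Finally if $p=2$ and $i=1$, then (\ref{eqn:coords}) and
Lemma~\ref{lem:general}(1) give $q_1=q_2+sv$ for a unit $v$. We blow up $s=q_2=0$.
In the chart $q_2=st$ we have $(T_1:T_2)=(s^p(t+v):t)$. In the chart $s=q_2s'$ we
have $(T_1:T_2)=(q_2^ps'^p(1+s'v):1)$. The strict transforms of $M_1$ and $Q_1$
cross the exceptional divisor transversally at $s'=0$ and $t=-v$ respectively, and
the pencil is defined away from $t=0$. That point has type $p$, with coordinates
$s$ and $t/(t+v)$.
\end{proof}

We make one more modification, in order to control fundamental groups later. On
each component of $G$ we choose a section disjoint from $D$ and from the other
components. We blow up these sections, add the exceptional divisors to $G$, and
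retain the notation $X_1$, $f$ and $G=\sum G_i$. On a complex fibre, a small disc
transverse to a component at the blown-up point becomes a disc transverse to the
new exceptional curve. We therefore have:
\begin{equation}\label{eqn:meridians}
\parbox{0.85\textwidth}{on a complex fibre, the meridian of each $G_i$ is conjugate
in $\pi_1(X_1-G)$ to the meridian of some $G_j$ with $j\ne i$.}
\end{equation}
The map $X_1\to Y$ is an isomorphism near $D$. We continue to write $D$ and $M_1$
for their strict transforms.

\subsection{Positivity}
Let $F$ be a fibre of $\ol f$, and define
\[
A=F+D+\delta\ol M_1 .
\]
Note that $\CO(A)$ lifts to a line bundle $\CA$ on $X_1$, namely the tensor
product of $f^*\CO_C(1)$, $\CO(\delta M_1)$ and the pull-back of $\CO(1,-n)$.

\begin{proposition}\label{prop:log}
There is a non-zero map $\CO(A)\to\Omega^1_{\ol X_1}(\log\ol G)$. Moreover there
are distinct primes $m_i\ne p$ and integers $c_i\ge1$ such that the $\QQ$-divisor
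$A-\sum(c_i/m_i)\ol G_i$ is ample.
\end{proposition}

\begin{proof}
Since $\Omega^1_{\ol C}(\log\ol\Delta)$ has degree one, pulling back forms gives a
map
\[
\CO(F)\cong\ol f^*\Omega^1_{\ol C}(\log\ol\Delta)\longrightarrow
\Omega^1_{\ol X_1}(\log\ol G).
\]
Away from the fibre $T_3=0$, the source is generated by $\dlog(T_1/T_2)$. As we are
in characteristic $p$, the image of this generator is $\eta=\dlog(q_1/q_2)$, which
is non-zero because it has a pole along $\ol Q_1$. By (\ref{eqn:cong}), the
function $q_1/q_2-1$ vanishes to order at least two along $D$, so $\eta$ vanishes
along $D$. If $p=2$, then $q_1/q_2=1+sh$ at the generic point of $\ol M_1$, with $s$
a local equation and $h$ regular. Since $d(sh)=s(h\dlog s+dh)$, the logarithmic
form $\eta$ vanishes along $\ol M_1$ as well. Neither curve lies in the fibre
$T_3=0$, so the map extends to $\CO(A)$.

For the second assertion, let $A'=F+D+\delta\epsilon\ol M_1$, where $0<\epsilon<1$
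is rational and small enough that
$A'\cdot\ol M_1=1+\delta\epsilon\ol M_1^2$ is positive. The restriction of
$\ol f$ to $D$ is $(x_1^p:x_2^p:x_3^p)$, so $F\cdot D=p$ and
\[
A'\cdot D=p-n+\delta\epsilon=1-\delta+\delta\epsilon>0 .
\]
Hence $A'$ is nef, and $A'^2\ge A'\cdot F\ge p$.

We claim that every irreducible curve $\Gamma$ with $A'\cdot\Gamma=0$ is a
component of $\ol G$. Indeed $\Gamma$ is disjoint from $D$ and contained in a fibre
of $\ol f$. If it were not in $\ol G$, it would be the strict transform of a
component of some $T_\lambda=0$ with the $\lambda_i$ distinct, contradicting
Lemma~\ref{lem:general}(3).

By the Hodge index theorem these curves $\Gamma$ have negative definite
intersection matrix. So there is an effective divisor $Z$ supported on them such
that $Z\cdot\Gamma<0$ for each of them. Since $A'$ is big, $bA'-Z$ is, for some
$b>0$, numerically the sum of an ample and an effective $\QQ$-divisor. For
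$b'\ge b$, the divisor $b'A'-Z$ is then positive on all curves outside a fixed
finite set. For large $b'$ it is positive on those too and has positive square, so
it is ample by the Nakai--Moishezon criterion. We have shown that
$A-\sum a_i\ol G_i$ is ample for some $a_i\ge0$. As ampleness is an open condition,
we may take $a_i=c_i/m_i>0$, with the $m_i$ distinct large primes.
\end{proof}

\section{Ramified covers}\label{sec:covers}

\subsection{Removing the poles}

\begin{lemma}\label{lem:cover}
There is a smooth projective surface $X_2$ over $R$, with geometrically connected
fibres, and a finite surjection $\pi:X_2\to X_1$ such that:
\begin{enumerate}
\item $\ol\pi$ is generically \'etale;
\item $\pi^*G_i=m_iG_i'$ for effective Cartier divisors $G_i'$;
\item the complex fibres of $X_2$ are simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\CX\to X_1$ be the root stack obtained by extracting an $m_i$th root $\CG_i$ of
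each $G_i$. Since $G$ has relative simple normal crossings and $p\nmid m_i$, this is
a smooth tame Deligne--Mumford stack over $R$. Let
\[
\CW=\Bigl(\CO\oplus\bigoplus_i\CO(\CG_i)\Bigr)^{\oplus3},
\]
and let $r+1$ be its rank. Let $P$ be the coarse space of $\PP(\CW)$, that is, the
relative Proj over $X_1$ of the direct image of $\Sym^\bullet\CW$. It is projective
over $X_1$ with fibres of dimension $r$, and by tameness its formation commutes with
base change. Let $P^\circ\subset P$ be the open locus where stabilizers are trivial.
It maps to $\CX$, and is smooth of relative dimension $r+2$ over $R$.

The stabilizer of a point $x$ of $\CX$ is the product of the $\mu_{m_i}$ for which
$x\in\CG_i$. Each of its non-trivial elements has at least two eigenvalues on $\CW_x$,
each of multiplicity at least three. So $P-P^\circ$ has codimension at least three in
every fibre over $X_1$, and $\dim(\ol P-\ol P{}^\circ)\le r-1$.

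Embed $P$ in a projective space over $R$, and intersect $\ol P$ with $r$ general
quadrics. By Bertini's theorems the result is a smooth connected surface contained in
$\ol P{}^\circ$, and it is transverse to a chosen fibre over $\ol X_1-\ol G$. It is
also finite over $\ol X_1$. Indeed three distinct points impose independent
conditions on quadrics, so the quadrics containing a given positive-dimensional
variety have codimension at least $3>\dim\ol X_1$. Each successive general quadric
therefore lowers the maximal fibre dimension by one.

Lift the quadrics to $R$, and let $X_2\subset P$ be their common zero locus. It is
proper over $R$, so it lies in $P^\circ$, is smooth over $R$ by the Jacobian
criterion, and is finite over $X_1$. Property (1) follows from the transversality,
and (2) holds with $G_i'$ the pull-back of $\CG_i$.

For (3) we pass to a complex fibre. The $r$-tuples of quadrics which cut $P$
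transversally and within $P^\circ$ form a non-empty Zariski open set, over which the
intersections form a smooth proper family. So $X_2$ is diffeomorphic to a general
such intersection. Recall that a general hyperplane section of a smooth connected
quasi-projective variety of dimension at least three has the same fundamental group
\cite[II.1.2, II.5.1]{GM}. Hence $\pi_1(X_2)\cong\pi_1(P^\circ)$.

Now $P^\circ$ contains a $\PP^r$-bundle over $X_1-G$ as a dense open subset, so
$\pi_1(P^\circ)$ is a quotient of $\pi_1(X_1-G)$. Let $\gamma_i$ be a meridian of
$G_i$. A meridian of the preimage of $\CG_i$ maps to a conjugate of
$\gamma_i^{m_i}$, so this element is trivial in $\pi_1(P^\circ)$. By
(\ref{eqn:meridians}), so is $\gamma_i^{m_j}$ for some $j\neq i$, and therefore so is
$\gamma_i$. But $X_1$ is rational, hence simply connected, so the $\gamma_i$ normally
generate $\pi_1(X_1-G)$.
\end{proof}

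\begin{proposition}\label{prop:AN}
The line bundle $L_2=\pi^*\CA\otimes\CO(-\sum c_iG_i')$ is ample on $X_2$, and there
is a non-zero map $\ol L_2\to\Omega^1_{\ol X_2}$.
\end{proposition}

\begin{proof}
Numerically $\ol L_2$ is the pull-back of $A-\sum(c_i/m_i)\ol G_i$ under a finite
map. It is thus ample by Proposition~\ref{prop:log}, and hence so is $L_2$.

If $s$ and $s'$ are local equations for $\ol G_i$ and $\ol G{}_i'$, then $\ol\pi^*s$
is a unit times $s'^{m_i}$, so $\ol\pi^*\dlog s-m_i\,ds'/s'$ is regular. Pulling back
forms therefore defines a map
\[
\ol\pi^*\Omega^1_{\ol X_1}(\log\ol G)\longrightarrow
\Omega^1_{\ol X_2}\otimes\CO\bigl(\textstyle\sum\ol G{}_i'\bigr),
\]
which is generically an isomorphism by Lemma~\ref{lem:cover}(1). Compose it with the
pull-back of the map in Proposition~\ref{prop:log}, and use that $c_i\ge1$.
\end{proof}

\subsection{Non-closed forms}

\begin{theorem}\label{thm:general}
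Let $R$ be as in \S\ref{sec:notation}, and let $N\ge0$. There are a smooth projective
surface $X$ over $R$, with connected and simply connected complex fibres, an ample
line bundle $L$ on $X$, and a non-zero map $\omega:\ol L\to\Omega^1_{\ol X}$, such
that $d$ has rank at least $N$ on $H^0(\ol X,\Omega^1_{\ol X})$.
\end{theorem}

\begin{proof}
The case $N=0$ is given by Lemma~\ref{lem:cover} and Proposition~\ref{prop:AN}.
Suppose that $(X,L,\omega)$ is as in the statement; we construct a triple for $N+1$.

Choose $m\ge2$ prime to $p$ such that $\ol L^m$ is very ample and
$H^1(\ol X,\ol L^m)=0$. A general section of $\ol L^m$ has smooth connected zero
locus, and $\omega$ has non-zero restriction to its tangent line at some point $y$.
Lift such a section to $s\in H^0(X,L^m)$, and let $X'\to X$ be the cyclic cover
$z^m=s$ in the total space of $L$. Then $X'$ is smooth and projective over $R$, with
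geometrically connected fibres. The pull-back $L'$ of $L$ is ample, and the pull-back
$\omega'$ of $\omega$ is non-zero since $p\nmid m$.

As $z$ is a section of $L'$, we have a global $1$-form $\omega'(z)$ on $\ol X{}'$.
Trivialize $\ol L$ near $y$ and complete $s$ to local coordinates $s,t$. Then
$\omega=a\,ds+b\,dt$ with $b(y)\ne0$, and $z,t$ are coordinates at the point over $y$.
We find that
\[
\omega'(z)=maz^m\,dz+bz\,dt,\qquad\text{so}\qquad
d(\omega'(z))\equiv b\,dz\wedge dt\pmod z .
\]
Thus $d(\omega'(z))\ne0$. It lies in a non-trivial eigenspace for $\mu_m$, whereas
forms on $\ol X$ pull back injectively to invariant forms. Therefore $d$ has rank at
least $N+1$ on $H^0(\ol X{}',\Omega^1_{\ol X{}'})$.

Finally pass to a complex fibre, and let $H\subset X$ be the branch curve. It is
smooth and irreducible with $H^2>0$, so the kernel of $\pi_1(X-H)\to\pi_1(X)$ is
abelian by Nori's theorem \cite[Prop.~3.27]{Nori}. As $\pi_1(X)$ is trivial,
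$\pi_1(X-H)$ is generated by a meridian $\gamma$. The fundamental group of the
preimage of $X-H$ is then generated by $\gamma^m$, which is a meridian of the
ramification curve. Hence $X'$ is simply connected.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Crystalline cohomology}
We recall a known consequence of integral $p$-adic Hodge theory in small
ramification.

\begin{lemma}\label{lem:crys}
Let $X$ be a smooth projective surface over a complete discrete valuation ring of
characteristic zero with residue field $k$ and ramification index $e<p-1$. Suppose
that its geometric generic fibre is connected and has no non-trivial \'etale covers.
Then $H^1_\dr(\ol X/k)=H^1(\ol X,\CO_{\ol X})=0$, and $H^*_\crys(\ol X/W)$ is
torsion-free.
\end{lemma}

\begin{proof}
Let $K$ be the derived reduction modulo $p$ of the Breuil--Kisin prismatic cohomology
of $X$; it is a perfect complex over a power series ring $k[[t]]$. By
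\cite[Thm.~1.8]{BS}, the rank of $H^i(K)$ is the dimension of the $i$th \'etale
cohomology group of the geometric generic fibre with coefficients in $\FF_p$, and
$K\otimes^{\mathbf L}_{k[[t]]}k$ computes $H^*_\dr(\ol X/k)$ up to a Frobenius twist.
Li and Liu prove in \cite[\S7]{LL}, using \cite{Car}, that $H^i(K)$ and $H^{i+1}(K)$
have no $t$-torsion if $ei<p-1$. Taking $i=1$, we see that $H^1(K)=0$ and that
$H^2(K)$ is free. Hence $H^1_\dr(\ol X/k)=0$.

The conjugate spectral sequence embeds a Frobenius twist of $H^1(\ol X,\CO_{\ol X})$ in
$H^1_\dr(\ol X/k)$, so this group vanishes too. By Poincar\'e duality
$H^3_\dr(\ol X/k)=0$. The exact sequences
\[
0\longrightarrow H^i_\crys(\ol X/W)/p\longrightarrow H^i_\dr(\ol X/k)\longrightarrow
H^{i+1}_\crys(\ol X/W)[p]\longrightarrow0
\]
for $i=1,3$ now show that the crystalline cohomology vanishes in odd degrees and is
torsion-free in even degrees.
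\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{ithm:main}]
Let $\varpi_R$ be a uniformizer of $R$. If $e=2$, we apply Theorem~\ref{thm:general}
to $R$, with $\varpi=\varpi_R$. This gives (1) and (2), and (3) follows as explained
in \S\ref{sec:notation}. If $p\ge5$, then $e<p-1$, and Lemma~\ref{lem:crys} gives (4).

If $e\ge3$, we apply Theorem~\ref{thm:general} instead to
$\Lambda=W[[\varpi,\nu]]/(\varpi^2\nu-p)$. We then base-change along the local
homomorphism $\Lambda\to R$ sending $\varpi$ to $\varpi_R$ and $\nu$ to
$p/\varpi_R^2$. Parts (1)--(3) follow as before. The same special fibre arises from
the base change of the family to $W[p^{1/3}]$. If $p\ge5$, then $3<p-1$, so applying
Lemma~\ref{lem:crys} over that ring gives (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor}]
If $p$ is a uniformizer, then $R=W$, and (2) and (3) hold by
\cite[Cor.~2.4, 2.8]{DI}. Otherwise both fail by Theorem~\ref{ithm:main}.
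\end{proof}

\begin{remark}
For $X$ as in Theorem~\ref{ithm:main} we have $H^0(X,\Omega^1_{X/R})=0$, so
$H^0(\ol X,\Omega^1_{\ol X})$ is the submodule of $H^1(X,\Omega^1_{X/R})$ killed by
$\varpi_R$. Thus the torsion in Hodge cohomology can require arbitrarily many
generators when $e=2$ and $p$ is large, even though the \'etale and crystalline
cohomology are torsion-free. The proof also shows that one surface $\ol X$ serves
for all $R$ with $e\ge3$.
\end{remark}

\begin{remark}
Langer~\cite{Langer} proved Bogomolov's inequality for semistable Higgs bundles of
rank at most $p$ on surfaces which lift to $W/p^2$. This too fails over every
ramified base. Indeed $\omega$ defines a nilpotent Higgs field on $\ol L\oplus\CO$
whose invariant subsheaves of rank one lie in $\CO$. The Higgs bundle is therefore
stable, but $4c_2-c_1^2=-\ol L^2<0$.
\end{remark}

\begin{remark}
For any $d\ge2$, the variety $\ol X\times\PP^{d-2}$ lifts to $R$ together with the
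ample line bundle $M=\ol L\boxtimes\CO(d-1)$. The K\"unneth formula gives
$H^{d-2}(\Omega^1\otimes M^{-1})\neq0$, so Akizuki--Nakano vanishing fails over $R$
in every dimension $d\ge2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABM} B.~Antieau, B.~Bhatt and A.~Mathew.
Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$.
\emph{Forum Math. Sigma}, 9:e49, 2021.

\bibitem{BV} F.~Bernasconi and D.~Valloni.
Brauer--Manin obstruction from failure of Kodaira vanishing in positive
characteristic. arXiv:2605.28278, 2026.

\bibitem{BS} B.~Bhatt and P.~Scholze.
Prisms and prismatic cohomology.
\emph{Ann. of Math. (2)}, 196:1135--1275, 2022.

\bibitem{Cam} F.~Campana.
Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et
arithm\'etiques. \emph{Manuscripta Math.}, 117:429--461, 2005.

\bibitem{Car} X.~Caruso.
Conjecture de l'inertie mod\'er\'ee de Serre.
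\emph{Invent. Math.}, 171:629--699, 2008.

\bibitem{DI} P.~Deligne and L.~Illusie.
Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham.
\emph{Invent. Math.}, 89:247--270, 1987.

\bibitem{GM} M.~Goresky and R.~MacPherson.
\emph{Stratified Morse theory}. Springer, 1988.

\bibitem{Kaw} Y.~Kawamata.
Characterization of abelian varieties.
\emph{Compositio Math.}, 43:253--276, 1981.

\bibitem{KV} A.~Kresch and A.~Vistoli.
On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map.
\emph{Bull. London Math. Soc.}, 36:188--192, 2004.

\bibitem{Lang} W.~E. Lang.
Examples of liftings of surfaces and a problem in de Rham cohomology.
\emph{Compositio Math.}, 97:157--160, 1995.

\bibitem{Langer} A.~Langer.
Bogomolov's inequality for Higgs sheaves in positive characteristic.
\emph{Invent. Math.}, 199:889--920, 2015.

\bibitem{Li} S.~Li.
Integral $p$-adic Hodge filtrations in low dimension and ramification.
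\emph{J. Eur. Math. Soc.}, 24:3801--3827, 2022; numbering as in arXiv:2002.00431.

\bibitem{LL} S.~Li and T.~Liu.
Comparison of prismatic cohomology and derived de Rham cohomology.
\emph{J. Eur. Math. Soc.}, 27, 2025; arXiv:2012.14064.

\bibitem{Min} Y.~Min.
Integral $p$-adic Hodge theory of formal schemes in low ramification.
\emph{Algebra Number Theory}, 15, 2021; arXiv:2004.04436.

\bibitem{Mum} D.~Mumford.
Pathologies of modular algebraic surfaces.
\emph{Amer. J. Math.}, 83:339--342, 1961.

\bibitem{Nori} M.~V. Nori.
Zariski's conjecture and related problems.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 16:305--344, 1983.

\bibitem{Pet} A.~Petrov.
Non-decomposability of the de Rham complex and non-semisimplicity of the Sen
operator. arXiv:2302.11389, 2023.

\bibitem{Ray} M.~Raynaud.
Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$.
In \emph{C.~P. Ramanujam---a tribute}, pages 273--278. Springer, 1978.

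\end{thebibliography}

\end{document}
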